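\documentclass[12pt,onecolumn,twoside]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cs}{C_{\text{sum}}}
\newcommand{\RG}{R_{\text{GT}}}

\begin{document}
\sloppy
\title{On the Exact Price of Secure Communication Without Cooperative Jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-user Gaussian interference channel with confidential messages, and the scheme that uses Gaussian wiretap codebooks, treats interference as noise and does not jam (GWC-TIN). Chen gave sufficient conditions for this scheme to be within $10$ bits of the secure sum capacity. We give the necessary and sufficient condition for a bounded gap, for all channel strengths and all phases. Under it the gap is at most $6$ bits, and no constant below $5.06$ is valid. We then find the high-SNR limit of the gap: apart from boundary cases, it is exactly $0$ or exactly $4$ bits. If each transmitter is heard more strongly at its own receiver than at the other, and both cross links are above the noise level, the gap vanishes \emph{if and only if} each direct link strength exceeds the sum of the two cross link strengths. We also determine the secure sum capacity to within a vanishing error in a regime that extends beyond Chen's. In the symmetric case this covers every interference-to-signal ratio outside $[3/4,3/2]\cup\{1/2,2/3,2\}$.
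\end{abstract}

\section{Introduction}

Information-theoretic secrecy goes back to Shannon \cite{Shannon} and to the wiretap channel of Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK}. Liu, Mari\'c, Spasojevi\'c and Yates \cite{LMSY} studied the interference channel in which each message must be hidden from the other receiver. In such networks one transmitter can protect the other by cooperative jamming, either with Gaussian noise \cite{TY,LMSY,TLSP} or with structured signals aligned at the eavesdropper \cite{HY,XU,GTJ}. Jamming requires coordination, so one would like to know what is lost without it.

Chen \cite{Chen17} studied this question for the GWC-TIN scheme. He proved that two inequalities on the channel strengths guarantee a gap of at most $10$ bits to the secure sum capacity, and he asked whether they are necessary. The later version \cite{Chen20} gives a gap of $11$ bits for a real-valued model under the same inequalities. It also finds the secure sum generalized degrees of freedom (GDoF) of the symmetric channel for almost all coefficients, which shows necessity in that case. Geng and Jafar \cite{GJ} showed that secrecy costs no GDoF under the TIN-optimality condition of \cite{GNAJ}. These results do not determine the constant term of the capacity. They therefore cannot tell whether jamming helps inside Chen's regime.

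In this work we show that it does help in one part of that regime, by exactly $4$ bits, and that its benefit vanishes in the other part (Theorem~\ref{thm:limit}). In the symmetric channel the change occurs at the interference-to-signal ratio $1/2$, where the secure GDoF curve has no corner. We also answer Chen's question for all phases and lower his constant to $6$ (Theorem~\ref{thm:gap}). His conditions turn out to be necessary when each transmitter is at least as strong at its own receiver as at the other one and the channel matrix is nonsingular, but not in general. Theorem~\ref{thm:cap} gives the secure sum capacity itself to within $o(1)$.

The main new step is in the converse. We append to each message a slightly noisy copy of its codeword, show that this costs almost nothing, and then apply the entropy power inequality at both receivers. That inequality was used for one-sided secrecy bounds in \cite{LYT,TLSP}. Our other sum bound starts from Chen's entropy identity. On the achievability side, the Gaussian jamming rate that we use is the power-unconstrained helper rate of Tang, Liu, Spasojevi\'c and Poor \cite{TLSP}; we show that it is the asymptotic sum capacity. Our lattice schemes follow the alignment idea of \cite{HY,XU,GTJ,Chen20}, with the layers shaped so that no constant is lost.

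Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:conv} and~\ref{sec:ach} contain the converse and the jamming schemes. Section~\ref{sec:concl} lists what remains open. We write $\Imu$, $\Hen$ and $\hen$ for mutual information, entropy and differential entropy, and $x^+=\max\{x,0\}$. Logarithms have base $2$. The pair $(k,\ell)$ is always $(1,2)$ or $(2,1)$. The notation $o(\cdot)$ refers to $P\to\infty$ with strengths and phases fixed.

\section{System model and preliminaries}\label{sec:model}

\subsection{Gaussian interference channel}

As in \cite{Chen17}, receiver $k$ observes
\[
y_k=\sqrt{P^{\alpha_{kk}}}e^{j\theta_{kk}}x_k+\sqrt{P^{\alpha_{k\ell}}}e^{j\theta_{k\ell}}x_\ell+z_k ,
\]
where $P\ge1$, all strengths are nonnegative, and the noises are independent $\CN(0,1)$. Each input has power at most $1$, averaged over the block. The messages $w_1,w_2$ are independent and uniform, and the encoders may use private randomness. A rate pair is achievable if, as the block length $n$ grows, both error probabilities and both leakage rates $\frac1n\Imu(w_k;y_\ell^n)$ tend to zero. The supremum of $R_1+R_2$ is $\Cs$. As in \cite{Chen20}, codes may depend on all channel parameters. Only our lattice schemes use the phases.

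Put
\begin{equation}\label{eq:kappa}
\gamma_k=\alpha_{kk}-\alpha_{\ell k},\qquad \delta=\gamma_1+\gamma_2,\qquad
\kappa_k=\min\{\alpha_{\ell k},\alpha_{\ell\ell}\}-(-\gamma_k)^+-\delta^+ .
\end{equation}
Let $s_k=\sqrt{P^{\alpha_{\ell k}}}e^{j\theta_{\ell k}}x_k$ be the interference caused by transmitter $k$. The channel becomes
\begin{equation}\label{eq:channel}
y_k=g_ks_k+s_\ell+z_k,\qquad G_k\triangleq|g_k|^2=P^{\gamma_k},
\end{equation}
and $s_k$ has power limit $Q_k\triangleq P^{\alpha_{\ell k}}$. We also write
\begin{equation}\label{eq:K}
M_k=\max\{1,G_k\},\qquad
K_k=\frac{\min\{Q_k,G_\ell Q_\ell\}\,\min\{1,G_k\}}{\max\{1,G_1G_2\}}=P^{\kappa_k}.
\end{equation}
We call the channel \emph{singular} if $\delta=0$ and $\theta_{11}+\theta_{22}\equiv\theta_{12}+\theta_{21}\pmod{2\pi}$. In that case $g_1g_2=1$.

All our schemes use the inner bound of \cite[Theorem~2]{LMSY}, in its usual form for Gaussian channels (see also \cite{Chen17,Chen20}). Let $(v_1,s_1)$ and $(v_2,s_2)$ be independent pairs that meet the power limits, and let
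\[
r_k=\Imu(v_k;y_k)-\Imu(v_k;y_\ell|v_\ell).
\]
The bound says that $(r_1,r_2)$ is achievable if both entries are nonnegative. If $r_k<0$, replacing $v_k$ by a constant makes $r_k=0$ and does not decrease $r_\ell$. Hence in every case
\begin{equation}\label{eq:inner}
\Cs\ge r_1+r_2 .
\end{equation}

\subsection{The scheme without cooperative jamming}

GWC-TIN takes $v_k=s_k\sim\CN(0,A_k)$. Its best sum rate is
\[
\RG=\max_{0\le A_k\le Q_k}\ \sum_{k=1}^2\Bigl[\log\Bigl(1+\frac{G_kA_k}{1+A_\ell}\Bigr)-\log(1+A_k)\Bigr].
\]
The choice made in \cite{Chen17} is $A_1=A_2=1$. We study the gap
\[
\Delta(P)=\Cs-\RG\ \ge 0 .
\]

\begin{lemma}\label{lm:GT}
For $k=1,2$,
\begin{align}
\log M_k-\log(1+1/Q_k)&\le\RG\le\log(M_1M_2),\label{eq:GT1}\\
\log\frac{(2+G_1)(2+G_2)}{16}&\le\RG\le\log\Bigl(1+G_1+G_2+\frac{G_1G_2}{16}\Bigr).\label{eq:GT2}
\end{align}
Consequently, if $\alpha_{12},\alpha_{21}>0$, then
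\begin{equation}\label{eq:GT3}
\RG=\begin{cases}\log(M_1M_2)-4+o(1),&\gamma_1,\gamma_2>0,\\ \log(M_1M_2)+o(1),&\text{otherwise,}\end{cases}
\end{equation}
and this remains true if both power limits are halved.
\end{lemma}

\begin{proof}
For the lower bounds use $A_\ell=0$ with $A_k\in\{0,Q_k\}$, or use $A_1=A_2=1$. For the upper bounds put $\rho_k=A_k/(1+A_k)$. The $k$th summand is $\log(1-\rho_k+G_k\rho_k(1-\rho_\ell))$. It is at most $\log M_k$, and also at most $\log(1+G_k\rho_k(1-\rho_\ell))$. Multiply out and use $\rho_k(1-\rho_k)\le1/4$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{When the gap is bounded}

\begin{theorem}\label{thm:gap}
Fix any channel strengths and phases.
\begin{enumerate}
\item[(a)] If $\kappa_1\le0$ and $\kappa_2\le0$, or if the channel is singular, then $\Delta(P)\le6$ for every $P\ge1$.
\item[(b)] Otherwise $\liminf_{P\to\infty}\Delta(P)/\log P>0$.
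\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from the upper bound in Lemma~\ref{lm:upper}, as shown in Remark~\ref{rk:six}. Part (b) follows from the scheme in Lemma~\ref{lm:layer}, as shown in Remark~\ref{rk:nec}.
\end{proof}

The conditions of \cite[Theorem~3]{Chen17} are $\alpha_{kk}+(\alpha_{\ell\ell}-\alpha_{\ell k})^+\ge\alpha_{12}+\alpha_{21}$ for $k=1,2$. They can be rewritten as $\min\{\alpha_{\ell k},\alpha_{\ell\ell}\}\le\delta$. So they imply $\kappa_1,\kappa_2\le0$, and they are equivalent to it when $\gamma_1,\gamma_2\ge0$.

\begin{example}
Let $(\alpha_{11},\alpha_{12},\alpha_{21},\alpha_{22})=(1,1,3,5)$. Chen's conditions fail, but $\kappa_1=\kappa_2=-1$. By Theorem~\ref{thm:limit} below, GWC-TIN achieves $\Cs=4\log P+o(1)$ with a vanishing gap.
\end{example}

\begin{remark}[Deterministic model]
Replace $\alpha_{k\ell}$ in \eqref{eq:kappa} by the bit levels $m_{k\ell}$ of the deterministic model of \cite{Chen17}. There the scheme without jamming achieves $\gamma_1^++\gamma_2^+$, and this is optimal if and only if $\delta=0$ or $\kappa_1,\kappa_2\le0$.

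For sufficiency, \cite[Lemma~1]{Chen17} gives $R_1+R_2\le\sum_k(\gamma_k^++\kappa_k^+)$; use its sum bound if $\delta\ge0$ and its individual bounds if $\delta<0$. If $\delta=0$, one output is the other with $|\gamma_1|$ bits deleted, so $R_1+R_2\le|\gamma_1|$.

For necessity, let $\delta\ne0$ and $\kappa_1\ge1$. Add a data bit from transmitter 1 and a random bit from transmitter 2, both arriving at receiver 2 on level $\delta^++(-\gamma_1)^++1$, counted from the bottom. At receiver 1 they arrive on the distinct levels $\gamma_1^++\delta^++1$ and $\gamma_1^++(-\delta)^++1$. All these levels are above the private bits, so one more bit is sent securely.
\end{remark}

\subsection{The exact gap at high SNR}

\begin{theorem}\label{thm:limit}
Let $\alpha_{12},\alpha_{21}>0$, and let the phases be arbitrary.
\begin{enumerate}
\item[(a)] $\Delta(P)\to0$ in each of the following cases: $\min\{\alpha_{11},\alpha_{22}\}>\alpha_{12}+\alpha_{21}$; or $\kappa_1,\kappa_2<0$ and $\min\{\gamma_1,\gamma_2\}\le0$; or the channel is singular.
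\item[(b)] $\Delta(P)\to4$ if $\kappa_1,\kappa_2<0$, $\gamma_1,\gamma_2>0$ and $\min\{\alpha_{11},\alpha_{22}\}<\alpha_{12}+\alpha_{21}$. The capacity is then approached by one user transmitting while the other sends Gaussian noise.
\item[(c)] In all other cases $\liminf\Delta(P)>0$. If $\min\{\alpha_{11},\alpha_{22}\}=\alpha_{12}+\alpha_{21}$, all limit points of $\Delta(P)$ lie in $[2,4]$.
\end{enumerate}
Thus (a) is necessary and sufficient for a vanishing gap.
\end{theorem}

\begin{proof}
If $\min\{\alpha_{11},\alpha_{22}\}\ge\alpha_{12}+\alpha_{21}$, then $\gamma_k\ge\alpha_{k\ell}>0$ and $\kappa_k\le\alpha_{\ell k}-\delta\le-\gamma_k<0$ for both $k$. If the first inequality is strict, then $(1+Q_\ell)/G_k\to0$. Lemma~\ref{lm:epi} then gives $\Cs\le\log(G_1G_2)-4+o(1)$, which matches \eqref{eq:GT3}.

Next let $\kappa_1,\kappa_2<0$. If $\delta\le0$ and $\gamma_k\ge0$, then $\kappa_k\ge0$ by \eqref{eq:kappa}. So either $\delta>0$ or $\gamma_1,\gamma_2<0$. In both cases Lemma~\ref{lm:upper} gives
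\begin{equation}\label{eq:strict}
\Cs\le\log(M_1M_2)+o(1).
\end{equation}
The same lemma gives \eqref{eq:strict} for singular channels. With \eqref{eq:GT3} this completes (a). Part (b) and the interval $[2,4]$ follow from \eqref{eq:GT3}, \eqref{eq:strict} and Lemma~\ref{lm:noise}.

There remain the nonsingular channels with $\max\{\kappa_1,\kappa_2\}\ge0$. They are covered by Theorem~\ref{thm:gap}(b) and Remark~\ref{rk:burst}.
\end{proof}

\begin{example}
The bound behind part (a) is explicit. Take a symmetric channel with SNR $60$ dB and interference-to-noise ratio $10$ dB. Lemma~\ref{lm:epi} and \eqref{eq:GT2} give $\Delta\le0.16$ bits.
\end{example}

\subsection{The secure sum capacity to within a vanishing error}

\begin{theorem}\label{thm:cap}
Let $\alpha_{12},\alpha_{21}>0$, $\gamma_1\gamma_2>0$ and $\min\{\alpha_{11},\alpha_{22}\}\ne\alpha_{12}+\alpha_{21}$. Suppose that, for each $k$,
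\begin{equation}\label{eq:range}
\kappa_k<0,\qquad\text{or}\qquad 0<\kappa_k<|\gamma_\ell|\ \text{ and }\ \alpha_{\ell k}\ne\alpha_{\ell\ell}.
\end{equation}
Then, for all phases,
\[
\Cs=(\gamma_1^++\gamma_2^++\kappa_1^++\kappa_2^+)\log P-c+o(1),
\]
where $c=4$ if $\min\{\alpha_{11},\alpha_{22}\}>\alpha_{12}+\alpha_{21}$, and $c=0$ otherwise.
\end{theorem}

\begin{proof}
If $\kappa_1,\kappa_2<0$, this is Theorem~\ref{thm:limit}(a),(b) combined with \eqref{eq:GT3}. Otherwise $c=0$, by the first sentence of the proof of Theorem~\ref{thm:limit}. The converse is then Lemma~\ref{lm:upper}, in which $\omega_k\to0$. Achievability is Lemma~\ref{lm:lattice}.
\end{proof}

\begin{corollary}[Symmetric channel]\label{cor:sym}
Let $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\alpha$. For all phases,
\[
\Cs=o(1)+\begin{cases}
2(1-\alpha)\log P-4,&0\le\alpha<1/2,\\
2(1-\alpha)\log P,&1/2<\alpha<2/3,\\
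2(2\alpha-1)\log P,&2/3<\alpha<3/4,\\
2(2-\alpha)\log P,&3/2<\alpha<2,\\
0,&\alpha>2 .
\end{cases}
\]
At $\alpha=2/3$ we have $\liminf\Delta(P)\ge4+\frac2e\log e>5.06$. Hence the constant in Theorem~\ref{thm:gap}(a) cannot be lowered to $5.06$.
\end{corollary}

\begin{proof}
Here $\gamma_k=1-\alpha$. Also $\kappa_k=3\alpha-2$ for $\alpha<1$, and $\kappa_k=2-\alpha$ for $\alpha>1$. Apply Theorem~\ref{thm:cap}; for $\alpha=0$ use Lemma~\ref{lm:epi} and \eqref{eq:GT2}. The case $\alpha=2/3$ is Remark~\ref{rk:twothirds}.
\end{proof}

\section{Converse}\label{sec:conv}

In this section all signals are vectors of length $n$, and $\epsilon_n$ denotes any quantity that vanishes along a sequence of reliable and secure codes. We prove two bounds.

\begin{lemma}\label{lm:upper}
Let $\omega_k=P^{-\delta}$ if $\delta\ge0$, and $\omega_k=P^{-|\gamma_k|}$ if $\delta<0$. Then
\[
\Cs\le\log(M_1M_2)+\sum_{k=1}^2\log(1+K_k+\omega_k).
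\]
For a singular channel, $\Cs\le\log(M_1M_2)$.
\end{lemma}

\begin{lemma}\label{lm:epi}
If $\eta_k\triangleq\sqrt{(1+Q_\ell)/G_k}<1$ for $k=1,2$, then
\[
\Cs\le\log(G_1G_2)-4+\sum_{k=1}^2\log\frac{(1+\eta_k)^4}{1-\eta_k}.
\]
\end{lemma}

\begin{remark}[Proof of Theorem~\ref{thm:gap}(a)]\label{rk:six}
Let $K_1,K_2\le1$. If $G_1,G_2\ge1$, Lemma~\ref{lm:upper} gives
\[
\Cs\le\log\Bigl(4G_1G_2+4+\frac1{G_1G_2}\Bigr)\le\log\bigl(4(2+G_1)(2+G_2)\bigr),
\]
so $\Delta\le6$ by \eqref{eq:GT2}. Otherwise one $M_k$ equals $1$, and $\RG\ge\log(M_1M_2)-1$ by \eqref{eq:GT1}. Then $\Delta\le1+2\log3<6$. For a singular channel one $M_k$ again equals $1$, and $\Delta\le1$.
\end{remark}

Both proofs use the following elementary estimate.

\begin{lemma}\label{lm:tool}
Let $Z\sim\CN(0,\sigma^2I_n)$ be independent of $(U,N,W)$, where $U$ has finite power and $\E\|N\|^2\le n\nu$. Then
\begin{align}
\Imu(U;U+Z\,|\,U+N,W)&\le n\log(1+\nu/\sigma^2),\label{eq:toola}\\
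\hen(U+N)-\hen(U+Z)&\le n\log(1+\nu/\sigma^2),\label{eq:toolb}
\end{align}
the second provided that $\hen(U+N)$ is finite.
\end{lemma}

\begin{proof}
The first left side equals $\hen(U+Z|U+N,W)-\hen(Z)$. The second equals $\hen(U+N|U+Z)-\hen(U+Z|U+N)$. Both are at most $\hen(Z-N)-\hen(Z)$, and $\E\|Z-N\|^2\le n(\sigma^2+\nu)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:upper}}

Fano's inequality and secrecy give
\begin{equation}\label{eq:fano}
nR_k\le\Imu(w_k;y_k)-\Imu(w_k;y_\ell)+n\epsilon_n .
\end{equation}

\subsubsection{The case $\delta\ge0$}
Adding \eqref{eq:fano} over $k$ gives, as in \cite{Chen17},
\[
n(R_1+R_2)\le\sum_k\bigl[\hen(y_\ell|w_k)-\hen(y_k|w_k)\bigr]+n\epsilon_n .
\]
Add independent noise to $z_\ell$ to obtain $\tilde z\sim\CN(0,M_\ell I_n)$, and put $\tilde y=s_k+g_\ell s_\ell+\tilde z$. Since $s_\ell$ is independent of $(w_k,s_k)$,
\begin{align*}
\hen(y_\ell|w_k)\le\hen(\tilde y|w_k)&\le\Imu(s_k;s_k+\tilde z|w_k)+\hen(g_\ell s_\ell+\tilde z),\\
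\hen(y_k|w_k)&=\Imu(s_k;y_k|w_k)+\hen(s_\ell+z_k).
\end{align*}
We have $\hen(g_\ell s_\ell+\tilde z)\le\hen(s_\ell+z_k)+n\log M_\ell$. For $G_\ell\ge1$ this is an equality by scaling. For $G_\ell<1$ it is the data processing inequality $\Imu(s_\ell;g_\ell s_\ell+\tilde z)\le\Imu(s_\ell;s_\ell+z_k)$.

The difference $\Imu(s_k;s_k+\tilde z|w_k)-\Imu(s_k;y_k|w_k)$ is at most $n\log(1+Q_k/M_\ell)$, by the power limit. It is also at most
\[
\Imu(s_k;s_k+\tilde z|y_k,w_k)\le n\log\Bigl(1+\frac{1+Q_\ell}{G_kM_\ell}\Bigr),
\]
by \eqref{eq:toola} with $N=(s_\ell+z_k)/g_k$. Hence
\[
\hen(y_\ell|w_k)-\hen(y_k|w_k)\le n\log\Bigl(M_\ell+\min\Bigl\{Q_k,\frac{1+Q_\ell}{G_k}\Bigr\}\Bigr).
\]
For $\delta\ge0$ we have $\min\{Q_k,Q_\ell/G_k\}=M_\ell K_\ell$ and $1/G_k\le M_\ell P^{-\delta}$. The bound follows.

\subsubsection{The case $\delta<0$}
Put $\hat y=g_ks_k+z_k$. Then $\Imu(w_k;y_k)\le\Imu(w_k;\hat y)\le n\log(1+G_kQ_k)$. Moreover,
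\[
\Imu(w_k;\hat y)-\Imu(w_k;y_\ell)\le\Imu(s_k;\hat y|y_\ell)\le n\log\bigl(1+G_k(1+G_\ell Q_\ell)\bigr),
\]
by \eqref{eq:toola} with $Z=z_k/g_k$ and $N=g_\ell s_\ell+z_\ell$. For $\delta<0$ we have $G_k\min\{Q_k,G_\ell Q_\ell\}=M_kK_k$. So \eqref{eq:fano} gives
\[
R_k\le\log(1+G_k+M_kK_k)=\log M_k+\log(1+P^{-|\gamma_k|}+K_k).
\]

\subsubsection{The singular case}
Assume $G_1\ge1$, so that $M_1M_2=G_1$. Given the inputs, $y_2/g_2$ has the law of $y_1+z'$, where $z'\sim\CN(0,(G_1-1)I_n)$ is independent of everything else. Thus \eqref{eq:fano} gives $R_2=0$. Since $\hen(y_1)\le\hen(y_1+z')$, it also gives
\[
nR_1-n\epsilon_n\le\hen(y_1+z'|w_1)-\hen(y_1|w_1)\le\Imu(z';z'+z_1)=n\log G_1 .
\]
This completes the proof of Lemma~\ref{lm:upper}.

\subsection{Proof of Lemma~\ref{lm:epi}}

Define
\[
\Phi(V_1,V_2)=\sum_k\bigl[\Imu(V_k;y_k)-\Imu(V_k;y_\ell|V_\ell)\bigr].
\]
We have $\Imu(w_k;y_\ell|w_\ell)\le\Imu(w_k;y_\ell)+\Hen(w_\ell|y_\ell)\le n\epsilon_n$. With Fano's inequality this gives
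\begin{equation}\label{eq:Phi0}
n(R_1+R_2)\le\Phi(w_1,w_2)+n\epsilon_n .
\end{equation}
Let $t_k=s_k+\zeta_k$, where $\zeta_k\sim\CN(0,\eta_kI_n)$ is independent of everything else, and put $\phi_k=\log(1+\eta_k)$. The vector $y_k/g_k-s_k$ has power at most $\eta_k^2$ per symbol. Lemma~\ref{lm:tool} therefore gives
\begin{align}
\Imu(s_k;t_k|y_k,w_k)&\le n\phi_k,\label{eq:e1}\\
\hen(y_k)&\le\hen(t_k)+n\log G_k+n\phi_k .\label{eq:e2}
\end{align}

\subsubsection{Enlarging the messages}
Fix $V_\ell$ to be either $w_\ell$ or $(w_\ell,t_\ell)$, and change $V_k$ from $w_k$ to $(w_k,t_k)$. The $k$th summand of $\Phi$ changes by $\Imu(t_k;y_k|w_k)-\Imu(t_k;y_\ell|w_k,V_\ell)$. Given $s_k$, the vector $t_k$ is independent of $(w_k,V_\ell,y_1,y_2)$. Hence
\[
\Imu(t_k;y_\ell|w_k,V_\ell)\le\Imu(t_k;s_k|w_k)=\Imu(t_k;y_k|w_k)+\Imu(t_k;s_k|y_k,w_k),
\]
and by \eqref{eq:e1} this summand decreases by at most $n\phi_k$.

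In the other summand only the leakage term changes, and
\[
\Imu(V_\ell;y_k|w_k,t_k)-\Imu(V_\ell;y_k|w_k)\le\Imu(V_\ell;t_k|y_k,w_k)\le\Imu(s_k;t_k|y_k,w_k)\le n\phi_k .
\]
We make this change for $k=1$ and then for $k=2$. From now on $V_k=(w_k,t_k)$, and
\begin{equation}\label{eq:Phi1}
\Phi(w_1,w_2)\le\Phi(V_1,V_2)+2n(\phi_1+\phi_2).
\end{equation}

\subsubsection{Applying the entropy power inequality}
Expanding the mutual informations and regrouping gives
\begin{equation}\label{eq:Phi2}
\Phi(V_1,V_2)=\sum_k\bigl[\hen(y_k)-2\hen(y_\ell|V_\ell)+\hen(y_\ell|V_1,V_2)\bigr].
\end{equation}
Fix $k$. Split $z_\ell=z'+z''$ into independent Gaussian parts of variances $\eta_k$ and $1-\eta_k$. Write $y_\ell=X+Y$, with
\[
X=s_k+z',\qquad Y=g_\ell s_\ell+z''.
\]
Then $X$ has the law of $t_k$ and is independent of $(Y,V_\ell)$.

For independent vectors in $\mathbb{C}^n$, the entropy power inequality \cite{CT} reads $2^{\hen(X+Y)/n}\ge2^{\hen(X)/n}+2^{\hen(Y)/n}$. By the inequality of arithmetic and geometric means, it implies $2\hen(X+Y)\ge\hen(X)+\hen(Y)+2n$. Applying this for each value of $V_\ell$ and averaging, we get
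\begin{equation}\label{eq:e3}
2\hen(y_\ell|V_\ell)\ge\hen(t_k)+\hen(Y|V_\ell)+2n .
\end{equation}
Given $(V_1,V_2)$, the signal $s_\ell$ is independent of $(s_k,z',z'')$. Therefore
\begin{align}
\hen(y_\ell|V_1,V_2)-\hen(Y|V_\ell)&=\Imu(X;y_\ell|V_1,V_2)\le\Imu(X;X+z''|V_k)\nonumber\\
&=\hen(s_k+z_\ell|V_k)-\hen(z'')\nonumber\\
&\le\hen(z_\ell-\zeta_k)-\hen(z'')=n\log\frac{1+\eta_k}{1-\eta_k}.\label{eq:e4}
\end{align}
The last inequality uses that $t_k$ is part of $V_k$. This is the purpose of the enlargement.

By \eqref{eq:e2}, \eqref{eq:e3} and \eqref{eq:e4}, the $k$th summand of \eqref{eq:Phi2} is at most
\[
n\Bigl(\log G_k-2+\phi_k+\log\frac{1+\eta_k}{1-\eta_k}\Bigr).
\]
Together with \eqref{eq:Phi0} and \eqref{eq:Phi1}, this proves Lemma~\ref{lm:epi}.

\section{Schemes with cooperative jamming}\label{sec:ach}

All variables in this section are scalars, and all rates come from \eqref{eq:inner}.

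\subsection{Gaussian jamming}

\begin{lemma}[cf.\ \cite{TLSP}]\label{lm:noise}
Let $\alpha_{12},\alpha_{21},\gamma_1,\gamma_2>0$. If $\min\{\alpha_{11},\alpha_{22}\}<\alpha_{12}+\alpha_{21}$, then $\Cs\ge\log(G_1G_2)-o(1)$, even if both power limits are multiplied by a fixed positive constant. If equality holds instead, then $\Cs\ge\log(G_1G_2)-2-o(1)$.
\end{lemma}

\begin{proof}
Assume that the minimum is $\alpha_{22}$. Take $v_1=s_1\sim\CN(0,Q_1)$, $s_2\sim\CN(0,B)$ and $v_2$ constant. Then $r_2=0$ and
\begin{align*}
r_1&=\log\Bigl(1+\frac{G_1Q_1}{1+B}\Bigr)-\log\Bigl(1+\frac{Q_1}{1+G_2B}\Bigr)\\
&\ge\log(G_1G_2)-\log\Bigl(1+\frac1B\Bigr)-\log\Bigl(1+\frac{1+G_2B}{Q_1}\Bigr).
\end{align*}
In the first case $Q_1/G_2\to\infty$, and we take $B=\min\{Q_2,\sqrt{Q_1/G_2}\}$. In the second case $Q_1=G_2$, and we take $B=1$.
\end{proof}

\subsection{One aligned layer, for every phase}

The next lemma holds for the channel \eqref{eq:channel} with arbitrary power limits $Q_1,Q_2\ge1$, with $K_k$ given by the fraction in \eqref{eq:K}.

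\begin{lemma}\label{lm:layer}
Put $\lambda=g_1g_2$. Let $\xi,\xi'$ be independent integer variables bounded by $r$ in absolute value. Suppose that distinct values of $\lambda\xi+\xi'$ are at least $\mu\min\{1,|\lambda|\}$ apart, where $0<\mu\le1$. If $K_k\ge2r^2/\mu^2$ for some $k$, then
\[
\Cs\ge\log(M_1M_2)+\Hen(\lambda\xi+\xi')-\Hen(\xi+\xi')-14 .
\]
\end{lemma}

\begin{proof}
Assume $k=1$. Let $d^2=\max\{1,G_1G_2\}/(\mu^2\min\{1,G_1\})$, and let $p_1,p_2$ be independent $\CN(0,1/2)$. Take
\[
s_1=d\xi+p_1,\qquad s_2=d\xi'/g_2+p_2,\qquad v_1=(\xi,p_1),\qquad v_2=p_2 .
\]
The power limits hold because $d^2r^2\le\frac12\min\{Q_1,G_2Q_2\}$. The outputs are
\[
y_1=\frac d{g_2}(\lambda\xi+\xi')+(g_1p_1+p_2+z_1),\qquad
y_2=d(\xi+\xi')+(g_2p_2+p_1+z_2).
\]
At receiver $i$, the discrete term $X_i$ has squared minimum distance at least $M_i$, and the remaining term has power at most $2M_i$. By Lemma~\ref{lm:facts}(a) in the Appendix, $\Hen(X_i|y_i)<4.54$. Using $\Imu(v_i;y_i)\ge\Imu(v_i;y_i,X_i)-\Hen(X_i|y_i)$, we get
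\begin{align*}
\Imu(v_1;y_1)&\ge\Imu(\xi;\lambda\xi+\xi')+\log(1+G_1/3)-4.54,\\
\Imu(v_2;y_2)&\ge\log(1+G_2/3)-4.54 .
\end{align*}
Data processing gives
\[
\Imu(v_1;y_2|v_2)\le\Imu(\xi;\xi+\xi')+\log\tfrac32,\qquad \Imu(v_2;y_1|v_1)\le\log\tfrac32 .
\]
Finally, $1+G_i/3\ge M_i/3$ and $2\log3+2\log\frac32+9.08<14$.
\end{proof}

\begin{remark}[Proof of Theorem~\ref{thm:gap}(b)]\label{rk:nec}
Let the channel be nonsingular. We choose $\xi,\xi'$ in Lemma~\ref{lm:layer} as follows.

If $\delta\ne0$, take them uniform on $\{0,\dots,N-1\}$, where $N\le P^{|\delta|/2}$. Then $|\lambda|\ge N$ or $|\lambda|\le1/N$. So $\lambda\xi+\xi'$ takes $N^2$ distinct values, and we may use $\mu=1$ and $r=N$. The entropy difference is at least $2\log N-\log(2N)=\log N-1$.

If $\delta=0$, then $\lambda\ne1$ is a fixed number of modulus $1$. We use biased binary digits, as He and Yener \cite{HY} did for the case $\lambda=-1$. Let $\beta\le1$ be the least distance between distinct points of $\{0,1,\lambda,1+\lambda\}$, and fix an integer $b\ge1+4/\beta$. Put
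\[
\xi=\sum_{i=0}^{m-1}b^i\xi_i,\qquad \xi'=\sum_{i=0}^{m-1}b^i\xi_i',
\]
with independent Bernoulli$(1/4)$ digits. Suppose two strings $(\lambda\xi_i+\xi_i')_i$ differ, and let $i$ be the highest position where they do. The corresponding values of $\lambda\xi+\xi'$ differ by at least $\beta b^i-2b^i/(b-1)\ge\beta/2$. We may therefore use $\mu=\beta/2$ and $r=b^m$, and the entropies add over the digits.

Now $\Hen(\xi_0+\xi_0')=\Hen(\frac9{16},\frac6{16},\frac1{16})<1.248$. On the other hand, $\Hen(\lambda\xi_0+\xi_0')$ equals $\Hen(\frac3{16},\frac{10}{16},\frac3{16})>1.329$ if $\lambda=-1$, and equals $2\Hen(\frac14,\frac34)>1.6$ otherwise. So the entropy difference exceeds $0.08\,m$.

If $\kappa_k>0$, we can take $\log N$ or $m$ proportional to $\log P$. Since $\RG\le\log(M_1M_2)$, part (b) follows.
\end{remark}

\begin{remark}[The boundary $\max\{\kappa_1,\kappa_2\}=0$]\label{rk:burst}
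Let the channel be nonsingular, with $\alpha_{12},\alpha_{21}>0$ and $K_k=1$. Fix $N$ or $m$ in Remark~\ref{rk:nec} so that the entropy difference is at least $15$. Then fix $\tau\in(0,1/2)$ with $1/(2\tau)\ge2r^2/\mu^2$.

For a fraction $\tau$ of the time, use the power limits $Q_1/(2\tau)$ and $Q_2/(2\tau)$. This multiplies $K_k$ by $1/(2\tau)$, so for large $P$ Lemma~\ref{lm:layer} gives a sum rate of at least $\RG+1$. For the rest of the time, use GWC-TIN with halved power limits, which achieves $\RG-o(1)$ by Lemma~\ref{lm:GT}. The average power limits hold, and $\liminf\Delta\ge\tau>0$.
\end{remark}

\subsection{Aligned layers with no constant loss}

\begin{lemma}\label{lm:lattice}
Let $\gamma_1\gamma_2>0$ and $\max\{\kappa_1,\kappa_2\}>0$, and assume \eqref{eq:range} for both $k$. Then
\[
\Cs\ge(\gamma_1^++\gamma_2^++\kappa_1^++\kappa_2^+)\log P-o(1).
\]
\end{lemma}

We first describe the components of the schemes and then treat three cases. Distinct components are independent. We say that $X$ has \emph{order} $x$ if $\E|X|^2=O(P^x)$. It has \emph{spacing} $x$ if $X\in d\,\Z[j]$ for some complex $d$ with $|d|^2=P^x$.

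Suppose that $y=X+Y$, and that the spacing of $X$ exceeds the order of $Y$. By Lemma~\ref{lm:facts}(b), giving $X$ to the receiver changes any mutual information by $o(1)$. We call this \emph{removing} $X$.

An \emph{aligned pair} for message $k$ has parameters $(f,a,b)$, where $a\ne b$ and $a,b>f$. It consists of a data signal $c=P^{f/2}\xi$ sent by transmitter $k$ and a jamming signal $u=P^{f/2}\xi'/g_\ell$ sent by transmitter $\ell$. Here $\xi$ and $\xi'$ are independent $\CN(0,P^{a-f})$ and $\CN(0,P^{b-f})$ variables, rounded to $\Z[j]$. Receiver $\ell$ sees $c+g_\ell u$, which has spacing $f$ and order $\max\{a,b\}$. By Lemma~\ref{lm:facts}(c),
\begin{align}
\Imu(c;c+g_\ell u)&\le(a-b)^+\log P+o(1),\label{eq:pair1}\\
\Hen(c)-\Imu(c;c+g_\ell u)&\ge(\min\{a,b\}-f)\log P+\log(\pi e)-o(1).\label{eq:pair2}
\end{align}

Fix a sufficiently small $\varepsilon>0$, and put $L_k=\min\{\alpha_{\ell k},\alpha_{\ell\ell}\}$. If $\kappa_k>0$, let $(c_k,u_\ell)$ be the aligned pair for message $k$ with
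\[
f_k=L_k-\kappa_k-\varepsilon,\qquad a_k=\min\{\alpha_{\ell k},L_k+\varepsilon\},\qquad b_k=\min\{\alpha_{\ell\ell},L_k+\varepsilon\}.
\]
By \eqref{eq:range}, $a_k\ne b_k$, and $\min\{a_k,b_k\}=L_k$. The powers of $c_k$ and $u_\ell$ are at most $(1+o(1))Q_k$ and $(1+o(1))Q_\ell$. In each scheme below, all but at most one of the components of $s_k$ have power $o(Q_k)$. Multiplying the Gaussian variances by a suitable factor $1-o(1)$ therefore enforces the power limits and changes none of the estimates.

Some schemes also use a private signal $p_k$ of power $o(1)$. The variable $v_k$ consists of the data signals and the private signal of transmitter $k$. The output $y_\ell$ is a function of independent pieces: the sums $c+g_\ell u$ for message $k$, the variable $p_k+z_\ell$, the variable $v_\ell$, and the jamming signals of transmitter $k$. Since $\Imu(p_k;p_k+z_\ell)=o(1)$,
\begin{equation}\label{eq:leak}
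\Imu(v_k;y_\ell|v_\ell)\le\sum\Imu(c;c+g_\ell u)+o(1),
\end{equation}
where the sum is over the aligned pairs for message $k$.

\subsubsection{The case $\gamma_1,\gamma_2>0$ and $\kappa_1,\kappa_2>0$}
Here $L_k=\delta+\kappa_k$ and $f_k=\delta-\varepsilon$, so $u_\ell$ has spacing $\gamma_k-\varepsilon$. Let $g_kp_k$ be uniform on the centered square cell of the lattice of $u_\ell$. Then $\E|p_k|^2=P^{-\varepsilon}/6$. Send $s_k=c_k+u_k+p_k$. The order of $u_k$ is $\gamma_\ell+\kappa_\ell+\varepsilon<\delta\le\alpha_{\ell k}$, so its power is $o(Q_k)$. We have
\[
y_k=g_kc_k+(g_ku_k+c_\ell)+(u_\ell+g_kp_k+p_\ell+z_k).
\]
The first term has spacing $\gamma_k+\delta-\varepsilon$. The second has order $\delta+\kappa_\ell+\varepsilon$ and spacing $\delta-\varepsilon$. The third has order $\gamma_k+\kappa_k+\varepsilon$. Since $\kappa_\ell<\gamma_k$ and $\kappa_k<\gamma_\ell$, the first two terms can be removed in turn. Applying Lemma~\ref{lm:facts}(d) to the third term gives
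\[
\Imu(v_k;y_k)\ge\Hen(c_k)+(\gamma_k-\varepsilon)\log P-\log(\pi e)-o(1).
\]
With \eqref{eq:pair2} and \eqref{eq:leak}, we obtain $r_k\ge(\gamma_k+\kappa_k)\log P-o(1)$.

\subsubsection{The case $\gamma_1,\gamma_2>0$ and only one $\kappa_k$ positive}
Assume $\kappa_1>0$, and take $c_1,u_2,p_1$ as in the first case. Add a second aligned pair $(c',u')$ for message 1, with parameters $(\gamma_2-\varepsilon,\gamma_2+2\varepsilon,\gamma_2+\varepsilon)$. Let $g_2p_2$ be uniform on the centered square cell of the lattice of $c'$, so that $\E|p_2|^2=P^{-\varepsilon}/6$. Send
\[
s_1=c_1+c'+p_1,\qquad s_2=u_2+u'+p_2 .
\]
The signal $c'$ has order $\gamma_2+2\varepsilon<\delta<\alpha_{21}$. The signal $u'$ has power $(1+o(1))P^\varepsilon$, and $\varepsilon<\gamma_1<\alpha_{12}$. So both are negligible for the power limits.

At receiver 1,
\[
y_1=g_1c_1+g_1c'+(u_2+g_1p_1+u'+p_2+z_1).
\]
The first term has spacing $\gamma_1+\delta-\varepsilon$. The second has order $\delta+2\varepsilon$ and spacing $\delta-\varepsilon$. The third has order $\gamma_1+\kappa_1+\varepsilon$. Remove the first two terms, and apply Lemma~\ref{lm:facts}(d) with $N=u'+p_2+z_1$. This gives
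\[
\Imu(v_1;y_1)\ge\Hen(c_1)+\Hen(c')+(\gamma_1-2\varepsilon)\log P-\log(\pi e)-o(1).
\]
By \eqref{eq:leak} and by \eqref{eq:pair2} for both pairs,
\[
r_1\ge(\gamma_1+\kappa_1+\varepsilon)\log P+\log(\pi e)-o(1).
\]

At receiver 2,
\[
y_2=(c_1+g_2u_2)+\bigl((c'+g_2u')+g_2p_2+p_1+z_2\bigr).
\]
The first term has spacing $\delta-\varepsilon$ and the second has order $\gamma_2+2\varepsilon$, so the first can be removed. Lemma~\ref{lm:facts}(d) and \eqref{eq:leak} give
\[
r_2\ge(\gamma_2-\varepsilon)\log P-\log(\pi e)-o(1).
\]
Thus $r_1+r_2\ge(\delta+\kappa_1)\log P-o(1)$.

\subsubsection{The case $\gamma_1,\gamma_2<0$}
Here $L_k=|\gamma_k|+\kappa_k$ and $f_k=|\gamma_k|-\varepsilon$. If $\kappa_k<0$, set $c_k=u_\ell=0$, so that $r_k=0$. Send $s_k=c_k+u_k$. If both components are present, then $c_k$ has order $a_k<|\delta|<b_\ell-\gamma_k\le\alpha_{\ell k}$, so its power is $o(Q_k)$.

Let $\kappa_k>0$. We have
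\[
y_k=u_\ell+(g_ku_k+c_\ell)+(g_kc_k+z_k).
\]
The first term has spacing $|\delta|-\varepsilon$. The second, if present, has order $|\gamma_\ell|+\kappa_\ell+\varepsilon$ and spacing $|\gamma_\ell|-\varepsilon$. The third has order $\kappa_k+\varepsilon$. By \eqref{eq:range}, the first two terms can be removed.

Before rounding, $g_kc_k$ is a $\CN(0,G_kP^{a_k})$ variable, and the rounding error has power at most $P^{-\varepsilon}$. So \eqref{eq:toolb}, with $U=g_kc_k$ and $Z=z_k$, gives
\[
\Imu(c_k;g_kc_k+z_k)\ge(\gamma_k+a_k)\log P-o(1).
\]
With \eqref{eq:pair1} and \eqref{eq:leak}, we obtain $r_k\ge(\gamma_k+L_k)\log P-o(1)=\kappa_k\log P-o(1)$. This completes the proof of Lemma~\ref{lm:lattice}.

\begin{remark}[The symmetric channel at $\alpha=2/3$]\label{rk:twothirds}
The scheme of the first case also works here, although $\kappa_1=\kappa_2=0$. In it $a_k=\alpha_{\ell k}<b_k$. If the power limits are multiplied by a constant $\rho$, we multiply the variance of each $c_k$ by $\rho$. This adds $\log\rho$ to the right side of \eqref{eq:pair2}, so the sum rate becomes $\log(G_1G_2)+2\log\rho-o(1)$.

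Use this scheme for a fraction $1/e$ of the time, with $\rho=(1-\varepsilon')e$. For the rest of the time, use Lemma~\ref{lm:noise} with power limits $\varepsilon'Q_k$. The average power limits hold. Letting $P\to\infty$ and then $\varepsilon'\to0$, we get from \eqref{eq:GT3} that $\liminf\Delta\ge4+\frac2e\log e$.
\end{remark}

\section{Conclusion and discussion}\label{sec:concl}

We have characterized, for all phases, when GWC-TIN is within a bounded gap of the secure sum capacity. When both cross links are above the noise level, we have also characterized when the gap vanishes. Away from the boundaries, the price of not jamming is $0$ bits, $4$ bits, or a positive number of GDoF.

Some cases remain open. On the boundaries we only bound the gap. For the symmetric channel its limit points lie in $[2,4]$ at $\alpha=1/2$ and in $[4+\frac2e\log e,\,6]$ at $\alpha=2/3$. The best constant in Theorem~\ref{thm:gap}(a) is therefore known only to within one bit. We also do not determine the constant term of $\Cs$ outside the range of Theorems~\ref{thm:limit} and~\ref{thm:cap}, in particular for $3/4\le\alpha\le3/2$.

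\appendices
\section{Entropy estimates for discrete signals}

The following facts are standard. Part (a) is the argument of Ozarow and Wyner \cite{OW}, and part (d) is the modulo-lattice argument (see \cite{EZ}). We include proofs for completeness.

\begin{lemma}\label{lm:facts}
\begin{enumerate}
\item[(a)] If $X$ is finitely valued with minimum distance at least $D$, and $\E|N|^2\le2D^2$, then $\Hen(X|X+N)\le\log(8.5e)<4.54$.
\item[(b)] If $X\in d\,\Z[j]$ and $\E|N|^2/|d|^2\to0$, then $\Hen(X|X+N)\to0$.
\item[(c)] Let $\xi,\xi'$ be independent $\CN(0,\sigma)$ and $\CN(0,\sigma')$ variables rounded to $\Z[j]$, with $\sigma,\sigma'\to\infty$. Then $\E|\xi|^2=(1+o(1))\sigma$, $\Hen(\xi)\ge\log(\pi e\sigma)$, and
\[
\Imu(\xi;\xi+\xi')\le\log(1+\sigma/\sigma')+o(1).
\]
\item[(d)] Let $p$ be uniform on a square cell of $d\,\Z[j]$ and independent of $(X,N)$, where $X\in d\,\Z[j]$ and $N$ has a bounded density. Then
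\[
\Imu(p;X+p+N)\ge\log\frac{|d|^2}{\pi e\,\E|N|^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be independent of $(X,N)$ and uniform on the centered disc of radius $D/2$. The translates of this disc by the values of $X$ do not overlap. Hence
\[
\Hen(X|X+N)+\log\frac{\pi D^2}4=\hen(X+U|X+N)\le\hen(U-N)\le\log\Bigl(\pi e\Bigl(\frac{D^2}8+2D^2\Bigr)\Bigr).
\]

(b) Let $\hat X$ be a lattice point nearest to $X+N$, and put $T=(X-\hat X)/d\in\Z[j]$. Then $|T|\le2|N|/|d|$, so $\E|T|^2\to0$. For every $t>0$,
\[
\Hen(X|X+N)\le\Hen(T)\le t\,\E|T|^2\log e+\log\sum_{x\in\Z[j]}e^{-t|x|^2}.
\]
Take the limit with $t$ fixed, and then let $t\to\infty$.

(c) Rounding moves a point by at most $1$, which gives the second moment. Given $\xi$, the unrounded variable lies in a unit square, so its differential entropy $\log(\pi e\sigma)$ is at most $\Hen(\xi)$. Both rounded variables have mean zero. Adding to $\xi+\xi'$ an independent variable uniform on the centered unit square gives
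\[
\Hen(\xi+\xi')\le\log\bigl(\pi e(\E|\xi|^2+\E|\xi'|^2+1/6)\bigr).
\]
Now subtract $\Hen(\xi')\ge\log(\pi e\sigma')$.

(d) Reduce the output modulo $d\,\Z[j]$. This removes $X$ and leaves a variable that is uniform on the cell. The mutual information is therefore at least $\log|d|^2-\hen(N\bmod d\,\Z[j])$. Reduction can only increase a density pointwise, so $\hen(N\bmod d\,\Z[j])\le\hen(N)\le\log(\pi e\,\E|N|^2)$.
\end{proof}

\end{document}
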